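\documentclass[amsmath,amssymb,aps,pra,onecolumn]{revtex4-1}

\newcommand{\Proof}{\noindent\textbf{Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\textup{rank}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Entanglement-assisted quantum LDPC codes with one ebit and nearly optimal distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines, up to a logarithmic factor, the largest distance of an entanglement-assisted quantum low-density parity-check (LDPC) code that is built from a single parity-check matrix of girth six and fixed column weight $\mu\geq4$ and consumes one ebit. Such codes come from Steiner $2$-designs, and the known geometric families have distance at most $2\mu$. For every $\mu\geq5$ and every sufficiently large admissible length $n$, we prove that distance $\Omega(n^{(\mu-4)/(2\mu-4)})$ is attainable with rate tending to one. For $\mu=4$ we attain $\Omega(\log n/\log\log n)$. We also show that the distance is always $O(n^{(\mu-4)/(2\mu-4)}\log n)$, even for irregular and degenerate codes. The exponent is therefore optimal.
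\end{abstract}

\maketitle

\section{Introduction}

This paper studies the distance of quantum low-density parity-check (LDPC) codes that use a single ebit in the entanglement-assisted formalism of Brun, Devetak, and Hsieh \cite{BDH}. Fujiwara, Clark, Vandendriessche, De Boeck, and Tonchev \cite{FCVBT} proved that every Steiner $2$-design with odd replication number gives such a code with girth six. If the block size $\mu$ is fixed, the column weight is constant and the rate tends to one. Examples from projective geometry also appear in the work of Hsieh, Yen, and Hsu \cite{HYH}. Fujiwara and Tonchev \cite{FT} then showed that there are no other regular one-ebit codes of girth six built from a single parity-check matrix.

The theorem of \cite{FCVBT} makes no claim about the distance, which depends on the design. The families from affine and projective spaces have distance at most $2\mu$ however long they are \cite{MJ,FCVBT}. Apart from projective planes, so do all designs with a point-transitive abelian automorphism group \cite{Fcyc}. For $\mu=3$ the distance never exceeds eight \cite{FC}, while for large $\mu$ the lack of a general upper bound was noted in \cite{FGV}.

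The strongest earlier lower bound we know of follows from the high girth designs of Delcourt and Postle \cite{DPgirth}. For $\mu\geq4$ their theorem implies that the distance can exceed any constant, but it states no rate of growth. The spread distributions of Delcourt, Kelly, and Postle \cite{DKP} on designs of order $v$ cost about $v^{-(\mu-6)/2}$ per prescribed block. A direct first moment argument for the distance needs a cost below $v^{-\mu/2}$.

We show that for every $\mu\geq5$ the distance can grow as $n^{(\mu-4)/(2\mu-4)}$, where $n$ is the length, and that no larger exponent is possible. The result holds for all sufficiently large admissible lengths and keeps every property guaranteed in \cite{FCVBT}. Our lower bound has the order given by the usual first moment calculation for an unconstrained random matrix of the same shape and column weight (see \cite{LPS,NV,Feige}). The difficulty lies in covering every pair of points exactly once. The upper bound is a short deduction from the hypergraph Moore bound, proved recently in \cite{BKNPW,SH}.

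Section \ref{codes} states the results and proves the upper bound. Section \ref{tools} collects probabilistic tools. Section \ref{construction} constructs the designs, and Section \ref{conclusion} discusses what remains open. Appendix \ref{appendix} analyzes a random greedy process used in the construction.

\section{\label{codes}One-ebit codes and even configurations}

In Subsection \ref{prelim} we recall the link between codes and designs. The main results are given in Subsection \ref{results}.

\subsection{\label{prelim}Preliminaries}

A \textit{block} is a $\mu$-subset of a set $V$ of $v$ \textit{points}. We identify it with a clique of the complete graph $K_V$. A \textit{packing} is a set of blocks covering no pair of points twice, and a \textit{decomposition} of a graph is a packing that covers exactly its edges. A \textit{Steiner $2$-design} $S(2,\mu,v)$ is a decomposition of $K_V$. Put
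\[Q=\binom{\mu}{2},\qquad s=\mu-1,\qquad \theta=\frac{\mu-4}{\mu-2}.\]
A graph is \textit{divisible} if $Q$ divides its number of edges and $s$ divides all its degrees. The order $v$ is \textit{admissible} if $K_V$ is divisible.

Let $H$ be a binary parity-check matrix with $n$ columns and null space $\mathcal C$. It defines an $[[n,k,d;c]]$ \textit{entanglement-assisted quantum error-correcting code} (EAQECC) with $c=\rk HH^T$ ebits and dimension $k=n-2\rk H+c$, where ranks are taken over $\mathbb F_2$. The distance $d$ is the least weight of a vector in $\mathcal C\setminus\mathcal C^\perp$ (see \cite{FT}). It is at least the minimum distance of $\mathcal C$.

An \textit{even configuration} is a nonempty set of blocks that covers every point an even number of times. If $H$ is a point-by-block incidence matrix, the even configurations are the supports of the nonzero words of $\mathcal C$.

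We use the following three theorems.

\begin{theorem}[Fujiwara, Clark, Vandendriessche, De Boeck, and Tonchev \cite{FCVBT}]\label{source}
If $r=(v-1)/(\mu-1)$ is odd, an incidence matrix of a nontrivial $S(2,\mu,v)$ has row weight $r$, column weight $\mu$, and girth six, and it defines an $[[n,k;1]]$ \textup{EAQECC} with $n=vr/\mu$ and $k\geq n-2v+1$.
\end{theorem}

\begin{theorem}[Fujiwara and Tonchev \cite{FT}]\label{converse}
Suppose that $H$ has girth at least six, all its row and column weights are at least two, and $\rk HH^T=1$. Then any two rows of $H$ share a one in exactly one column.
\end{theorem}

\begin{theorem}[Schmidhuber and Hastings \cite{SH}; see also Bandeira et al.\ \cite{BKNPW}]\label{moore}
There is an absolute constant $K$ such that, for $j\geq3$ and $1\leq\rho\leq v$, every family of more than $Kv(v/\rho)^{j/2-1}$ distinct $j$-subsets of $V$ contains an even configuration of size at most $K\rho\log(ev/\rho)$.
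\end{theorem}

From now on $\mu\geq4$ is fixed and $v$ is large. The letter $C$ denotes a positive constant that depends only on $\mu$ and may change from line to line.

\subsection{\label{results}The distance of one-ebit codes}

For a sufficiently small constant $\varepsilon=\varepsilon(\mu)>0$, put
\[L=\begin{cases}\varepsilon v^{\theta}&\text{when }\mu\geq5,\\ \varepsilon\log v/\log\log v&\text{when }\mu=4.\end{cases}\]

\begin{theorem}[High-Rate Large-Distance 1-Ebit Code]\label{main}
Let $\mu\geq4$. For every sufficiently large admissible $v$ for which $r=(v-1)/(\mu-1)$ is odd, there exists an entanglement-assisted quantum \textup{LDPC} code with row weight $r$, column weight $\mu$, and girth six whose parameters $[[n,k,d;c]]$ satisfy
\[n=\frac{v(v-1)}{\mu(\mu-1)},\qquad k\geq n-2v+1,\qquad d>L,\qquad c=1.\]
In particular, $d=\Omega(n^{\theta/2})$ for $\mu\geq5$.
\end{theorem}

Theorem \ref{main} follows from Theorem \ref{source} and the next result, which is proved in Section \ref{construction}.

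\begin{theorem}\label{design}
Let $\mu\geq4$. For every sufficiently large admissible $v$ there exists an $S(2,\mu,v)$ with no even configuration of at most $L$ blocks.
\end{theorem}

For example, column weights $5$, $6$, and $10$ give distances of order at least $n^{1/6}$, $n^{1/4}$, and $n^{3/8}$. These exponents cannot be improved.

\begin{theorem}\label{upper}
Let $H$ be as in Theorem \ref{converse}, with $n$ columns of weight at most $\mu$, where $\mu\geq4$ and $n$ is sufficiently large. Then the corresponding \textup{EAQECC} has distance $d\leq Cn^{\theta/2}\log n$.
\end{theorem}

\Proof
Let $H$ have $v$ rows. By Theorem \ref{converse}, its columns are distinct and $\binom v2/Q\leq n\leq\binom v2$. Set aside at most $v$ columns that form a basis of the column space. At least $v^2/C$ of the other columns have the same weight $j\leq\mu$.

If $j=2$, these columns form a graph containing a $4$-cycle. If $j\geq3$, apply Theorem \ref{moore} with $\rho$ a large constant multiple of $v^\theta$, noting that $v(v/v^\theta)^{\mu/2-1}=v^2$. In both cases we obtain a nonzero word of $\mathcal C$ of weight at most $Cv^\theta\log v$ that vanishes on the basis columns. A vector of the row space $\mathcal C^\perp$ that vanishes on those columns is zero. Hence our word lies in $\mathcal C\setminus\mathcal C^\perp$.
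\qed

\section{\label{tools}Probabilistic tools}

We write ``w.h.p.'' for ``with probability tending to one as $v\to\infty$.'' A random set $\mathcal S$ is \textit{$q$-spread} if $\Pr(F\subseteq\mathcal S)\leq q^{|F|}$ for every set $F$. For a finite set $\Omega$, the random subset $\Omega_q$ contains each element independently with probability $q$.

\begin{theorem}[Frankston, Kahn, Narayanan, and Park \cite{FKNP}]\label{fknp}
There is an absolute constant $K$ with the following property. If a $q$-spread random subset of $\Omega$, where $|\Omega|\geq2$, takes its values in a family $\mathfrak F$, and $Kq\log|\Omega|\leq q'\leq1$, then $\Omega_{q'}$ contains a member of $\mathfrak F$ with probability at least $1/2$.
\end{theorem}

\begin{theorem}[Montgomery \cite{Mont}; Barber, K\"uhn, Lo, and Osthus \cite{BKLO}]\label{dense}
Let $\mu\geq4$.
\begin{enumerate}
\item[(i)] Every graph on $M$ vertices with minimum degree at least $(1-\frac1{100\mu})M$ has a fractional decomposition, that is, nonnegative weights on its $\mu$-cliques that sum to one on every edge.
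\item[(ii)] There is $\gamma=\gamma(\mu)>0$ such that, for large $M$, every divisible graph on $M$ vertices with minimum degree at least $(1-\gamma)M$ has a decomposition.
\end{enumerate}
\end{theorem}

We wish to apply Theorem \ref{fknp} inside a random packing, although independently chosen blocks do not form a packing. The next lemma resolves this. The distribution in it is Shearer's \cite{Shearer,SS}, and the comparison is in the spirit of McDiarmid's coupling \cite{McD}.

\begin{lemma}\label{shearer}
Let $C_1,\dots,C_t\subseteq\Omega$. Call a subset of $\Omega$ independent if it meets each $C_j$ at most once. Suppose that every element shares some $C_j$ with at most $\Delta\geq1$ others, and let $q\leq1/(4\Delta)$. Then there is a $q$-spread random independent set $\mathcal W$ such that, for every family $\mathfrak F$ of independent sets,
\[\Pr(\mathcal W\text{ contains a member of }\mathfrak F)\geq\Pr(\Omega_q\text{ contains a member of }\mathfrak F).\]
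\end{lemma}

\Proof
For a graph $G$ of maximum degree at most $\Delta$, let $z(G)=\sum_F(-q)^{|F|}$, where $F$ runs over the independent sets of $G$. Write $N[\cdot]$ for the closed neighborhood. We have $z(G)=z(G-x)-qz(G-N[x])$ and $(1-2q)^\Delta\geq1/2$. Induction therefore gives $z(G)\geq(1-2q)z(G-x)>0$.

Let $G_j$ be the graph on $\Omega$ formed by the cliques $C_1,\dots,C_j$. Give each independent set $W$ of $G_j$ the mass $q^{|W|}z(G_j-N[W])$. By M\"obius inversion, the supersets of $F$ have total mass $q^{|F|}$ if $F$ is independent in $G_j$, and zero otherwise. So we obtain a probability measure, whose expectation we denote by $\E_j$. The measure for $j=0$ is that of $\Omega_q$. Let $\mathcal W$ have the measure for $j=t$.

Let $f(W)$ be the indicator that $W$ contains a member of $\mathfrak F$. Fix $j$, write $W'=W\setminus C_j$, and put
\[\tilde f(W)=f(W')+\sum_{x\in W\cap C_j}\bigl(f(W'\cup\{x\})-f(W')\bigr).\]
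Members of $\mathfrak F$ meet $C_j$ at most once. Hence $f\leq\tilde f$, with equality when $|W\cap C_j|\leq1$. The function $\tilde f$ is a linear combination of indicators of events $F\subseteq W$ with $|F\cap C_j|\leq1$, and each such event has the same probability at stages $j-1$ and $j$. Thus $\E_{j-1}f\leq\E_{j-1}\tilde f=\E_j\tilde f=\E_jf$.
\qed

The following fact is standard (compare \cite{PSSS}). We include its short proof.

\begin{lemma}\label{factor}
Suppose that a graph of forbidden pairs on a set of $sm$ points has maximum degree at most $m/(8s)$, where $m$ is large. Then there is a $Cm^{1-s}$-spread random partition of the set into $s$-sets containing no forbidden pair.
\end{lemma}

\Proof
Split the set into $s$ parts of size $m$. Start with the singletons of the first part, and attach the other parts in turn, each by a uniformly random perfect matching in the bipartite graph of allowed extensions. This graph has minimum degree at least $7m/8$. It suffices to show that the matching contains $j$ prescribed edges with probability at most $(C/m)^j$.

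Let $j\leq m/2$. The last prescribed edge can be switched with at least $m/4$ unprescribed edges, and each resulting matching arises at most once. So its probability, given the earlier ones, is at most $4/m$.

Let $j>m/2$. By Hall's theorem the graph has a spanning regular subgraph of degree at least $m/4$. By the van der Waerden permanent bound it has at least $4^{-m}m!$ perfect matchings. The probability is then at most $4^m(m-j)!/m!\leq(16e/m)^j$.
\qed

\section{\label{construction}Steiner $2$-designs without small even configurations}

Small even configurations cannot be removed by local changes. If two packings with $t$ blocks cover the same pairs, their incidence matrices satisfy $H_1H_1^T=H_2H_2^T$. This product has rank $t$ exactly when $H_1$, and likewise $H_2$, has independent columns. So either both packings contain an even configuration or neither does.

We therefore work with large exchanges. Subsection \ref{reserved} sets aside several sparse structures, including a random packing called the pool. Subsection \ref{exchange} shows that the pool supports all the exchanges we may need. In Subsection \ref{complete} we finish the design, confining the blocks over which we have no control to the vicinity of a small set $U$, and then scatter their points by exchanges. Subsection \ref{count} counts even configurations. The use of reserved edges and of covering down into a subset follows the absorption literature \cite{BKLO,DP}. Spread distributions on designs were developed in \cite{SSS,DKP}.

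Put $\omega=\lfloor v^\beta\rfloor$ and
\begin{gather*}
\sigma=\omega^{-2},\qquad \ell=\omega^{5s},\qquad g=\omega\ell,\qquad \xi=\omega^{-7s},\qquad h=\omega^{10s^2},\\
N=\lfloor v/h^4\rfloor,\qquad u=\lfloor v/h^{5\mu}\rfloor,\qquad p=h^{-15\mu},\qquad \tau=p^{Q+1},\qquad \delta=\tau^{5Q}.
\end{gather*}
Here $\beta=\beta(\mu)>0$ is so small that $\delta\geq v^{-1/(10\mu)}$. The construction is abandoned if any property claimed to hold w.h.p.\ fails. Otherwise we say that it \textit{succeeds}.

A \textit{pointed block} $(a,\nu)$ is a block $\{a\}\cup\nu$ with a distinguished point $a$. We call $a$ its \textit{hub}, the $s$-set $\nu$ its \textit{tail}, and the ordered pairs $(a,m)$ with $m\in\nu$ its \textit{flags}.

\subsection{\label{reserved}Reserved structures}

Fix disjoint sets $U,Y\subseteq V$ with $|U|=u$ and $|Y|=Nh$, and let $T=U\cup Y$. Partition $Y$ uniformly at random into $N$ \textit{groups} of size $h$. In each group $\Gamma$ choose, uniformly at random, disjoint \textit{lists} $\Gamma_1,\dots,\Gamma_\omega$ of size $\ell$.

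Let the graph $X$ contain each pair not inside $U$ independently with probability $p$. By Chernoff's bound, w.h.p.\ $X$ has maximum degree at most $2pv$, and any $j\leq s$ points have at least $p^jv/2$ common $X$-neighbors outside $U$.

\begin{lemma}\label{funnel}
There is a graph $\Phi$ of maximum degree $o(u)$, edge-disjoint from $X$ and determined by $X$, with the following property. If $X'\subseteq X$ and $X'\cup\Phi\cup K_U$ is divisible, then this graph has a decomposition in which
\begin{enumerate}
\item[(i)] every block has at most two points outside $U$, and if it has two, they form an edge of $X$;
\item[(ii)] every point outside $U$ lies in at most $Cpv$ blocks, and every point of $U$ lies in at most $u$ blocks.
\end{enumerate}
\end{lemma}

\Proof
We first build an abstract graph. For each $e\in X$ add $\mu-2$ new vertices, called \textit{connectors}, that form a clique $B_e$ with $e$. For each point $a\notin U$, write the connectors adjacent to $a$ in a sequence, and insert $s$ further new vertices after each connector. Join $a$ to all entries of its sequence, and join any two entries whose positions differ by at most $s$. There are at most $Cpv^2$ new vertices, each of bounded degree, and each point of $V$ has degree at most $Cpv$.

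Regard the points of $V$ as mapped to themselves, and map the new vertices into $U$ one at a time. When mapping $z$, we avoid three kinds of points: those already used $Cpv^2/u$ times; the images of vertices that are adjacent to $z$ or share a new neighbor with $z$; and those joined to the image of a neighbor of $z$ by an edge of $X$ or an edge already placed. For a suitable $C$ the first rule excludes at most $u/2$ points. It keeps all degrees at most $Cpv^2/u=o(u)$, so the other rules exclude $o(u)$ points. Thus the added edges can be mapped to distinct pairs outside $X$. These pairs form $\Phi$.

Given $X'$, take the blocks $B_e$ with $e\in X'$ and delete their connectors from the sequences. The number of entries left in the sequence of $a$ is the uncovered degree of $a$, which is divisible by $s$. Cut the sequence into runs of $s$ consecutive remaining entries. A run skips at most one deleted connector, so it forms a clique with $a$. It contains at most one connector, so all these cliques are edge-disjoint.

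Every edge not inside $U$ is now covered. The remaining graph on $U$ is divisible and has minimum degree $(1-o(1))u$, so Theorem \ref{dense}(ii) decomposes it. Property (i) and the first half of (ii) are clear. The second half holds because every block has at least two points in $U$.
\qed

Let $Z_0=X\cup\Phi\cup K_U$. Its maximum degree is at most $2u$.

Next we give each $x\in T$ disjoint \textit{pads} $P_x^1,\dots,P_x^\mu\subseteq V\setminus T$. Independently for every $x\in T$ and every $m\notin T$ not adjacent to $x$ in $Z_0$, put $m$ into at most one pad of $x$, choosing each with probability $\xi$. Then discard fewer than $s$ points from each pad to make its size divisible by $s$. W.h.p.\ every pad has size between $\xi v/2$ and $2\xi v$, every point lies in at most $C\xi|T|$ pads, and pads of different points share at most $2\xi^2v$ points.

Partition the pads into $s$-sets one after another by Lemma \ref{factor}, forbidding the pairs in $Z_0$ and in earlier $s$-sets. The forbidden degrees are at most $2u+C\xi|T|=o(\xi v)$, so the lemma applies. Each $s$-set $\nu$ of a pad of $x$ gives a \textit{pad block} $(x,\nu)$. The pad blocks form a packing. Given $X$, any $j$ prescribed pointed blocks are pad blocks with probability at most
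\begin{equation}\label{padspread}
\bigl(C\xi^s(\xi v)^{1-s}\bigr)^j\leq(Cv^{2-\mu})^j.
\end{equation}

Let $Z$ consist of $Z_0$ and the pairs covered by pad blocks. W.h.p.\ it has the following properties.
\begin{enumerate}
\item[(Z1)] Its maximum degree is at most $C\xi v$.
\item[(Z2)] Every point other than $x$ has $o(\xi v)$ $Z$-neighbors in each pad of $x$.
\item[(Z3)] Every point is $Z$-adjacent to at most a fraction $1/\omega$ of each list and of each group.
\end{enumerate}
The first two follow from the estimates above. For the third, every point has at most $C\xi|Y|$ $Z$-neighbors in $Y$. The groups and lists are independent of $Z$, so the hypergeometric tail bound applies.

Finally, let $\Omega$ be the set of pointed blocks that have their hub in $Y$ and cover no pair of $Z$. For each pair of points, take the set of members of $\Omega$ covering it. Apply Lemma \ref{shearer} to these sets with
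\[q=\omega^{-1}v^{2-\mu}.\]
The resulting $q$-spread packing $\mathcal W$ is the \textit{pool}. A point lies in at least $j$ pool blocks with probability at most $(Cv/\omega)^j/j!$. So w.h.p.\ every point lies in at most $Cv/\omega$ pool blocks.

\subsection{\label{exchange}Exchanging hubs}

In this subsection everything chosen before the pool is fixed. A \textit{task} consists of an index $j\in\{1,\dots,\mu\}$, a set $G\subseteq T$ of at most $g$ \textit{sources}, and at most $2\omega u$ \textit{marked} pointed blocks. Each marked block has its hub in $G$ and carries a label in $\{1,\dots,\omega\}$. We require that no point lie in more than $\omega^2$ marked tails. We also require that the marked tails with hub $x$ be disjoint from each other and from $P_x^j$.

The \textit{source blocks} of the task are the marked blocks together with the pad blocks of $P_x^j$ for $x\in G$. A group \textit{avoids} the task if it is disjoint from $G$ and from the marked tails.

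A \textit{solution} in such a group $\Gamma$ is a packing $\mathcal S\subseteq\Omega$ with hubs in $\Gamma$ that has the following property. The source blocks and the blocks of $\mathcal S$ can be given new hubs, with their tails kept, so that
\begin{enumerate}
\item[(i)] every source block gets a hub in $\Gamma$, and a marked block with label $\lambda$ gets a hub in $\Gamma_\lambda$;
\item[(ii)] every block of $\mathcal S$ gets a hub in $\Gamma\cup G$;
\item[(iii)] the multiset of flags is unchanged.
\end{enumerate}
By (iii), the new blocks cover the same pairs as the old ones. So if the old blocks are distinct blocks of a design, the exchange produces another design.

\begin{lemma}\label{solution}
For every task and every group $\Gamma$ avoiding it, there is a $C\sigma v^{2-\mu}$-spread random solution in $\Gamma$.
\end{lemma}

\Proof
Let $D_x$ be the union of the tails of the source blocks with hub $x$. We construct the solution in five steps and then bound its spread.

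\textit{Step 1: new hubs for the source blocks.}
Treat the marked blocks first and the pad blocks afterwards. Give each block a uniformly random new hub, taken from the list named by its label if it is marked, and from $\Gamma$ otherwise. Exclude the hubs that are $Z$-adjacent to its tail and those already given to a block whose tail meets its tail. By (Z3) and the definition of a task, at least half of the choices remain.

Let $I(m)$ be the set of new hubs of the source blocks whose tails contain $m$. Then $|I(m)|\leq g$. For any set $E$ of flags,
\begin{equation}\label{inspread}
\Pr\bigl(a\in I(m)\text{ for all }(a,m)\in E\bigr)\leq\bigl(\omega^2(2/\ell)^{1/s}+g(2/h)^{1/s}\bigr)^{|E|}\leq\sigma^{|E|}.
\end{equation}
Indeed, choose for each flag the source block that supplies it. There are at most $\omega^2$ marked choices and at most $g$ others. Each chosen block receives the required hub with conditional probability at most $2/\ell$ or $2/h$, and it supplies at most $s$ flags.

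\textit{Step 2: blocks to be handed to the sources.}
Partition the sets $D_x$ into $s$-sets one after another by Lemma \ref{factor}, forbidding the pairs in $Z$ and in earlier $s$-sets. This is possible by (Z2), because $|D_x|\geq\xi v/2$ and the marked tails contain $o(\xi v)$ points.

Give each of these $s$-sets $\nu$ in turn a uniformly random hub $a\in\Gamma$. Let $O(m)$ be the set of hubs given in this step to $s$-sets containing $m$. We require that $a$ have no $Z$-neighbor in $\nu$ and not yet belong to $I(m)\cup O(m)$ for any $m\in\nu$. This leaves at least $h/2$ choices. Put $(a,\nu)$ into $\mathcal S$. Its new hub is the source $x$ from whose set $\nu$ came. At the end, $|O(m)|=|I(m)|$ for every $m$. Given Step 1, the set of blocks chosen here is spread with parameter
\begin{equation}\label{outspread}
Cg(\xi v)^{1-s}/h\leq\sigma v^{1-s}.
\end{equation}

\textit{Step 3: random bijections.}
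The sets $D_x$ contain $o(v)$ points in total. Fix a set $V_0$ of $\lfloor v/4\rfloor$ points outside them and outside $\Gamma$, and let $V_1=V\setminus(V_0\cup\Gamma)$. Do the following independently for each $m\in V_1$. Put each point of $\Gamma\setminus(I(m)\cup O(m))$ that is not $Z$-adjacent to $m$ into a set $A(m)$, independently with probability $\sigma$. Then choose a uniformly random bijection
\[\pi_m:I(m)\cup A(m)\longrightarrow O(m)\cup A(m).\]
For $a,b\in\Gamma$, let $V_{ab}=\{m:\pi_m(a)=b\}$. Whatever happened in Steps 1 and 2, the following hold w.h.p.
\begin{enumerate}
\item[(a)] $|A(m)|\geq\sigma h/2$ for every $m\in V_1$.
\item[(b)] For $1\leq i\leq s$, the sets $O(m)\cup A(m)$ of any $i$ points of $V_1$ have at most $2\sigma^ih$ common elements.
\item[(c)] $|V_{ab}|\geq\sigma v/(8h)$ for all $a,b$.
\item[(d)] Every point has at most $C\xi v/(\sigma h)$ $Z$-neighbors in each $V_{ab}$.
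\end{enumerate}
All four follow from Chernoff's bound. For (b), note that $g=o(\sigma^sh)$. For (c), at least $v/2$ points of $V_1$ lie in no $D_x$ and are $Z$-adjacent to neither $a$ nor $b$. Each of them belongs to $V_{ab}$ with probability at least $\sigma^2/(2+\sigma h)\geq\sigma/(2h)$. For (d), use (Z1) and the fact that any point belongs to $V_{ab}$ with probability at most $3/(\sigma h)$. We condition this step on (a)--(d), which at most doubles any probability.

\textit{Step 4: divisibility.}
For each $a\in\Gamma$,
\begin{equation}\label{balance}
\sum_b|V_{ab}|-\sum_b|V_{ba}|=|\{m:a\in I(m)\}|-|\{m:a\in O(m)\}|\equiv0\pmod s.
\end{equation}
To \textit{insert} a cycle on at most three points of $\Gamma$, choose a uniformly random unused point $m\in V_0$ that has no $Z$-neighbor on the cycle. Let $\pi_m$ be the cycle, let $A(m)$ be its set of points, and add $m$ to the corresponding sets $V_{ab}$. This preserves (\ref{balance}).

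Fix $a_0\in\Gamma$. For distinct $a,b\neq a_0$, insert fewer than $s$ copies of $(a_0\,a\,b)$ to make $|V_{ab}|$ divisible by $s$. Next treat each $V_{a_0a}$ with $a\neq a_0$ by copies of $(a_0\,a)$, and each $V_{aa}$ by copies of the $1$-cycle $(a)$. By (\ref{balance}), the sizes $|V_{aa_0}|$ are then divisible by $s$ as well.

We have inserted at most $sh^2$ cycles. So any $i$ prescribed points of $V_0$ are all used with conditional probability at most
\begin{equation}\label{correction}
(5sh^2/v)^i\leq(\sigma/h)^{3i}.
\end{equation}

\textit{Step 5: blocks exchanged within $\Gamma$.}
Partition the sets $V_{ab}$ into $s$-sets one after another by Lemma \ref{factor}, forbidding the pairs in $Z$ and in the tails already in $\mathcal S$. The forbidden degrees are at most $C\xi v/(\sigma h)+Ch^2=o(\sigma v/h)$, so the lemma applies by (c). For each $s$-set $\nu$ obtained from $V_{ab}$, put $(a,\nu)$ into $\mathcal S$. Its new hub is $b$.

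We check that $\mathcal S$ is a solution. Its tails avoid $\Gamma$ and repeat no pair. The hubs of its blocks with $m$ in the tail are the elements of the disjoint sets $O(m)$, $I(m)$, and $A(m)$, each taken once. No pair of $Z$ is covered. Hence $\mathcal S$ is a packing contained in $\Omega$.

Before the exchange, the hubs forming flags with $m$ are the sources $x$ with $m\in D_x$, the elements of $O(m)$, and the elements of $I(m)\cup A(m)$. The exchange replaces these three sets by $I(m)$, the same sources, and $O(m)\cup A(m)$ respectively. So the flags are unchanged.

It remains to bound $\Pr(F\subseteq\mathcal S)$ for a nonempty packing $F$. At the cost of a factor $2^{|F|}$, fix the subset $F'$ that arises in Step 5. The other blocks are handled by (\ref{outspread}).

Condition on Steps 1 and 2 and on sets $A(m)$, $m\in V_1$, that satisfy (a) and (b). Let $(a,\nu)\in F'$ have $i$ tail points in $V_1$. It contributes the following factors.
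\begin{itemize}
\item By (b), there are at most $2\sigma^ih$ choices for its new hub $b$.
\item By (a), each prescribed value $\pi_m(a)=b$ with $m\in V_1$ costs $2e/(\sigma h)$. Here we use that a random bijection between two $M$-sets takes $t$ prescribed values with probability at most $(e/M)^t$.
\item A point of $V_0$ lies in at most three tails of $\mathcal S$. So by (\ref{correction}), each tail point in $V_0$ costs $\sigma/h$.
\item By (c) and Lemma \ref{factor}, the choice of $\nu$ in the partition of $V_{ab}$ costs $C(h/(\sigma v))^{s-1}$.
\end{itemize}
In addition, every flag $(a,m)$ of $F'$ with $m\in V_1$ must satisfy $a\in I(m)\cup A(m)$. The bounds above and (\ref{outspread}) hold uniformly in the earlier choices. So we may average this last condition over the sets $A(m)$ and over Step 1. By (\ref{inspread}), it costs $2\sigma$ per flag. The total contribution of $(a,\nu)$ is at most
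\[C\,\sigma^ih\cdot(\sigma h)^{-i}\cdot\Bigl(\frac\sigma h\Bigr)^{s-i}\cdot\Bigl(\frac h{\sigma v}\Bigr)^{s-1}\cdot\sigma^i=C\sigma v^{1-s}=C\sigma v^{2-\mu}.\]
This proves the lemma.
\qed

The tasks that we shall meet depend on the pool. We therefore need a statement about all tasks at once.

\begin{lemma}\label{alltasks}
W.h.p., for every task at least $2N/3$ groups avoid the task and have a solution contained in $\mathcal W$.
\end{lemma}

\Proof
Fix a task and a set of $\lceil N/4\rceil$ groups avoiding it. The set $\Omega_q$ can be coupled to contain eight independent copies of $\Omega_{q/8}$. Since $\sigma\log v=o(1/\omega)$, Lemma \ref{solution} and Theorem \ref{fknp} show that $\Omega_q$ contains a solution in any one of these groups with probability at least $1-2^{-8}$.

Different groups use disjoint parts of $\Omega$. So all the chosen groups fail with probability at most $2^{-2N}$. Solutions are packings, and hence Lemma \ref{shearer} gives the same bound for $\mathcal W$.

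There are at most $2^N$ sets of groups and at most $\exp(C\omega u\log v)=2^{o(N)}$ tasks. By the union bound, w.h.p.\ every task fails in fewer than $\lceil N/4\rceil$ of the groups that avoid it. At most $g+2s\omega u=o(N)$ groups do not avoid it.
\qed

\subsection{\label{complete}Completing the design}

Let $\Lambda$ be the graph of pairs that lie neither in $Z$ nor in a pool block. Its minimum degree is at least $(1-C/\omega)v$. A \textit{main block} is a $\mu$-clique of $\Lambda$. A \textit{reserve block} is a block with one pair in $\Lambda$ and all its other pairs in $X$. The following lemma is proved in Appendix \ref{appendix}.

\begin{lemma}\label{greedy}
Given the structures chosen so far, there is a random packing $\mathcal M$ of main and reserve blocks that w.h.p.\ covers $\Lambda$ and has the following properties. Any $i$ prescribed main blocks and $j$ prescribed reserve blocks, where $i+j\leq v^{1-1/\mu}$, all belong to $\mathcal M$ with probability at most
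\[(Cv^{2-\mu})^i(\omega^{-1}v^{2-\mu})^j.\]
If $\mu=4$, the main blocks of $\mathcal M$ contain no even configuration of at most $L$ blocks.
\end{lemma}

Take the pad blocks, the pool, and $\mathcal M$. The uncovered graph is $X'\cup\Phi\cup K_U$ for some $X'\subseteq X$. It is divisible because $v$ is admissible. Decompose it by Lemma \ref{funnel}, and call the resulting blocks \textit{rough}. We now have an $S(2,\mu,v)$. Our remaining aim is to replace every point of $U$ in every rough block by a random point of $Y$.

Let $R$ be the integer with $\omega^R\leq N<\omega^{R+1}$. Then $R\leq C$ and $\omega^R\geq v/h^5\geq u$. An \textit{address} is an element of $\{1,\dots,\omega\}^R$. An \textit{$i$-line} is a set of $\omega$ addresses that differ only in coordinate $i$. Give the points of $U$ distinct addresses, and order the points of each rough block.

We perform $\mu$ \textit{phases}, each consisting of $R$ \textit{rounds}. In phase $j$, a rough block is \textit{active} if its $j$th point lies in $U$ at the start of the phase. The $j$th point is regarded as its hub. Each active block receives an independent uniformly random \textit{target} address $(\zeta_1,\dots,\zeta_R)$. If its hub starts with address $(\alpha_1,\dots,\alpha_R)$, then the address of the block after round $i$ is defined to be
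\[(\zeta_1,\dots,\zeta_i,\alpha_{i+1},\dots,\alpha_R).\]
After each round, every address has a \textit{home} consisting of at most $\ell$ points, and the hub of each active block lies in the home of its address. At the start of the phase, the home of an address consists of the point of $U$ with that address, if there is one.

In round $i$ we process the $i$-lines one at a time. For each line, form the following task with index $j$. Its sources are the points in the homes of the addresses on the line. Its marked blocks are the active blocks with addresses on the line, each labeled by its own $\zeta_i$. Choose a group $\Gamma$ uniformly at random among those that have never been used, avoid the task, and have a solution in $\mathcal W$. Carry out the exchange. The list $\Gamma_\lambda$ becomes the home of the address on the line whose $i$th coordinate is $\lambda$.

We verify that w.h.p.\ these are indeed tasks. The tails of active blocks do not change during a phase and do not depend on its targets. At most $\omega^i$ starting hubs can send a block to a given $i$-line in round $i$. Each such block arrives independently with probability $\omega^{1-i}$. A starting hub has at most $u$ active blocks, and at most one of them has a given point in its tail. By Chernoff's bound, w.h.p.\ every line has at most $2\omega u$ marked blocks, and no point lies in more than $\omega^2$ of their tails.

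A point $x$ is a source at most once in each phase. So the pad blocks of $P_x^j$ are still in the design when they are needed. The disjointness condition for a task follows, because two blocks of a design through $x$ have no other common point.

Call a triple consisting of a phase, a round, and a line of that round a \textit{slot}. There are $\mu R\omega^{R-1}=o(N)$ slots. By Lemma \ref{alltasks}, each slot has at least $N/2$ groups to choose from. The pool blocks with hubs in an unused group are still in the design. Hence every exchange is legitimate, and w.h.p.\ the construction succeeds and ends with an $S(2,\mu,v)$. We denote it by $\mathcal B$.

\subsection{\label{count}Counting even configurations}

\begin{lemma}\label{probability}
Let $F_1$ and $F_2$ be disjoint sets of blocks with $|F_1|+|F_2|\leq v^{1-1/\mu}$. Consider the event that the construction succeeds, $F_1$ consists of main blocks of $\mathcal M$, and $F_2$ consists of other blocks of $\mathcal B$. Its probability is at most
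\[(Cv^{2-\mu})^{|F_1|+|F_2|}\prod_{B\in F_2}\bigl(\omega^{-1}+h\,\mathbf 1[B\cap T\neq\emptyset]\bigr).\]
\end{lemma}

\Proof
Condition on the groups and lists. The other random choices are made in the following order: $X$, the pads, the pool, $\mathcal M$, the targets of all phases, and the allocation of groups to slots. Each bound we use for one of these holds uniformly in the earlier choices, so the bounds may be multiplied.

Any $j$ prescribed allocations occur with conditional probability at most $(2/N)^j$. We sum over the possible origins of the blocks of $F_2$, treating them one at a time. In doing so we sometimes \textit{look up} the group of a known slot or the slot of a known used group. If the answer has already been specified, there is one choice. Otherwise there are at most $N$ choices, each of which brings a new factor $2/N$. So every look-up multiplies the sum by at most two.

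Distinct blocks have distinct origins. There are four possibilities for $B\in F_2$.

\textit{It is a reserve block.} This costs $\omega^{-1}v^{2-\mu}$ by Lemma \ref{greedy}.

\textit{It comes from a pool block $(a,\nu)$.} Choose its final hub $y\in B\cap T$, which determines $\nu$. Either $a$ lies in the group of $y$, or the group of $a$ was allocated to a slot in which $y$ was a source. If $y\in U$, there are $\mu$ such slots. If $y\in Y$, the slot is determined by the list containing $y$ and by the slot of the group of $y$. So after at most two look-ups there are at most $Ch$ choices for $a$. The cost is at most $Chq$.

\textit{It comes from a pad block $(x,\nu)$.} Again choose its final hub $y\in B\cap T$. Either $x=y$, or $x$ was a source in the slot of the group of $y$. In the latter case, look up that slot, choose one of the $\omega$ addresses on its line, and find the home of this address by at most one more look-up. There are at most $1+\omega\ell\leq h$ choices for $x$ in all. By (\ref{padspread}), the cost is at most $Chv^{2-\mu}$.

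\textit{It comes from a rough block.} Specify, in at most $C$ ways, which points of $B$ replaced points of $U$ and in which phases. For each such point $y$, the slot of its group and the list containing $y$ determine the corresponding target. This target has probability $\omega^{-R}\leq h^5/v$, independently for different blocks and phases.

The other points of $B$ are the points of the original block outside $U$. If there are none, there are at most $u^2$ choices for the original block. If there is one, there are at most $Cpv$ choices by Lemma \ref{funnel}. If there are two, the original block is determined and the pair must belong to $X$. This has probability $p$, and different blocks require different pairs. The total cost is at most
\[Ch^{5\mu}\bigl(u^2v^{-\mu}+pv\cdot v^{1-\mu}+pv^{2-\mu}\bigr)\leq\omega^{-1}v^{2-\mu}.\]

Adding the four costs, and using Lemma \ref{greedy} for $F_1$, completes the proof.
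\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{design}.}
Let $E_t$ be the expected number of even configurations of $t$ blocks in $\mathcal B$, counted as zero if the construction does not succeed. We consider $t\leq L$, so Lemma \ref{probability} applies.

Give the points independent uniformly random signs, and let $\Sigma_V$ and $\Sigma_T$ be the sums of the signs over $V$ and $T$. The product of the signs along a sequence of points has expectation one if every point occurs an even number of times, and zero otherwise. Order the blocks of a configuration and the points of each block, and then allow repeated points. Lemma \ref{probability} gives
\[E_t\leq\frac{\E f^t}{t!},\qquad\text{where}\quad f=Cv^{2-\mu}\bigl(\Sigma_V^{\mu}+h\,\Sigma_T\Sigma_V^{\mu-1}\bigr).\]
Khintchine's inequality gives $\|\Sigma_V\|_{\mu t}\leq\sqrt{\mu tv}$ and $\|\Sigma_T\|_{\mu t}\leq\sqrt{\mu t|T|}$. Also $h\sqrt{|T|/v}\leq\omega^{-1}$. By H\"older's inequality, $\|f\|_t\leq Cv^{2-\mu}(tv)^{\mu/2}$, and therefore
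\[E_t\leq\Bigl(C\,(t/v^\theta)^{\mu/2-1}\Bigr)^t.\]
If $\mu\geq5$ and $\varepsilon$ is small, it follows that $\sum_{t\leq L}E_t\leq1/2$.

Let $\mu=4$. By Lemma \ref{greedy}, every even configuration of at most $L$ blocks contains a block that is not a main block of $\mathcal M$. Thus $E_t\leq\E(f_0f^{t-1})$, where
\[f_0=Cv^{-2}\bigl(\omega^{-1}\Sigma_V^4+h\,\Sigma_T\Sigma_V^3\bigr).\]
The same inequalities give $E_t\leq\omega^{-1}(Ct^2)^t$. If $\varepsilon<\beta/3$, then $\sum_{t\leq L}E_t=o(1)$.

The construction succeeds w.h.p. In both cases, therefore, it produces with positive probability a design with no even configuration of at most $L$ blocks.
\qed

\section{\label{conclusion}Conclusion}

We have found the exponent of the largest distance of one-ebit quantum LDPC codes that come from a single parity-check matrix of girth six and column weight at most $\mu$. For every $\mu\geq4$ it equals $(\mu-4)/(2\mu-4)$. Regular codes of rate $1-O(n^{-1/2})$ attain it at all sufficiently large admissible lengths. Theorem \ref{design} does not depend on the parity of the replication number, so it gives the same distance to the codes of \cite{FCVBT} that consume $v-1$ ebits.

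We have not determined the exact order of growth. Our bounds differ by a factor $\log n$ for $\mu\geq5$ and by a factor $\log\log n$ for $\mu=4$. The same gaps separate the random construction from Theorem \ref{moore} for general hypergraphs of this density. The conjecture of Colbourn and Fujiwara \cite{CF} that six is the largest distance for $\mu=3$ is also not settled here. Finally, our proof is asymptotic and gives no efficient construction. It would be interesting to find explicit designs with polynomial distance and to study them under iterative decoding.

\appendix
\section{\label{appendix}The random greedy packing}

Here we prove Lemma \ref{greedy}. We use a weighted form of the random greedy matching process (compare \cite{BB}), followed by a greedy use of the reserve blocks. Recall that $\tau=p^{Q+1}$ and $\delta=\tau^{5Q}\geq v^{-1/(10\mu)}$.

\textit{Weights.}
Let $M$ be a large constant. Call an $M$-subset $J$ of $V$ \textit{good} if $\Lambda[J]$ satisfies the degree condition of Theorem \ref{dense}(i), and in that case fix a fractional decomposition $\varphi_J$ of $\Lambda[J]$. Among the $M$-sets containing a given edge, the fraction that are not good is at most $M2^M(C/\omega)^{M/(100\mu)-3}$. This is at most $\delta$ for a suitable $M=M(\mu)$. For a main block $B$, put
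\[w(B)=\binom{v-2}{M-2}^{-1}\sum_{J\supseteq B,\ J\text{ good}}\varphi_J(B).\]
Then $w(B)\leq Cv^{2-\mu}$. The main blocks through an edge of $\Lambda$ have total weight between $1-\delta$ and $1$, and those through two given edges have total weight at most $C/v$.

\textit{The process.}
Time runs from $0$ to $t_*=\log(1/\tau)$. At time $t$, each main block that is not barred and whose edges are all uncovered is chosen at rate $w(B)e^{(Q-1)t}$. If $\mu=4$, a block is \textit{barred} when its incidence vector is the sum modulo two of those of at most $L-1$ chosen blocks. If $\mu\geq5$, no block is barred. This rule ensures the last assertion of the lemma.

For an edge $\mathsf e$ of $\Lambda$, let $w_{\mathsf e}(t)$ be $e^{(Q-1)t}$ times the total weight of the main blocks through $\mathsf e$ whose other edges are uncovered. Put $\eta(t)=\max_{\mathsf e}|w_{\mathsf e}(t)-1|$. We stop the process early if $\eta>\tau$, or if the barred blocks through some edge have total weight greater than $\delta$.

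Let $S$ be a set of at most $Qv^{1-1/\mu}$ uncovered edges. By inclusion and exclusion, before the process stops, the rate at which some edge of $S$ becomes covered is
\begin{equation}\label{rate}
|S|\bigl(1\pm\eta\pm C\delta\tau^{-Q}\bigr).
\end{equation}
In particular, this rate is at least $(1-2\tau)|S|$.

By (\ref{rate}), the drift of $w_{\mathsf e}$ has absolute value at most $2Q(\eta+C\delta\tau^{-Q})$. Its jumps have size at most $C\tau^{-Q}/v$, and their expected total size per unit time is at most $C$. So its martingale part has predictable quadratic variation at most $Ct_*\tau^{-Q}/v$. By Freedman's inequality \cite{Freedman} in its continuous-time form, w.h.p.\ all these martingales stay within $\delta$ of zero. Gr\"onwall's inequality then gives
\[\eta\leq\bigl(2\delta+Ct_*\delta\tau^{-Q}\bigr)e^{2Qt_*}<\tau.\]
Thus w.h.p.\ the first stopping rule is not triggered.

\textit{Prescribed blocks.}
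Let $F$ be a packing of main blocks, and let $S$ be a set of edges of $\Lambda$ not covered by $F$, where $|F|+|S|\leq v^{1-1/\mu}$. Let $F_t$ consist of the blocks of $F$ not chosen by time $t$. Put
\[\Psi(t)=e^{-(1-2\tau)|S|(t_*-t)}\prod_{B\in F_t}2w(B)e^{(Q-1)t}\]
if all edges of $S$ and of $F_t$ are uncovered, and put $\Psi(t)=0$ otherwise. By (\ref{rate}), the drift of $\Psi$ is at most
\[\Psi\,|F_t|\bigl((Q-1)-(1-2\tau)Q+\tfrac12\bigr)\leq0,\]
where the term $\frac12$ accounts for choosing a block of $F_t$. So the stopped process $\Psi$ is a supermartingale. The probability that the process reaches $t_*$, chooses all of $F$, and leaves $S$ uncovered is therefore at most
\begin{equation}\label{greedyspread}
(2\tau)^{|S|}\prod_{B\in F}2w(B).
\end{equation}
For $S=\emptyset$, the bound holds without the requirement that the process reach $t_*$.

\textit{Barred blocks.}
Let $\mu=4$, and let $b_{\mathsf e}$ be the number of barred blocks through $\mathsf e$ when the process ends. Take two such blocks $B$ and $B'$, possibly equal, and representations of them as sums of chosen blocks. Suppose that these representations use $j\leq2L$ distinct blocks in all.

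In the list formed by these $j$ blocks, $B$, and $B'$, every point that occurs does so at least twice, and both points of $\mathsf e$ occur at least three times. Hence at most $2j+1$ points lie outside $\mathsf e$. By (\ref{greedyspread}), for small $\varepsilon$,
\[\E\, b_{\mathsf e}^2\leq\sum_{j\leq2L}v^{2j+1}(2j+3)^{4j+8}(C/v^2)^j\leq v^{1.1}.\]
The second stopping rule requires $b_{\mathsf e}\geq\delta v^2/C\geq v^{1.9}$ for some $\mathsf e$. By Markov's inequality, this has probability at most $v^2\cdot v^{1.1-3.8}=o(1)$.

\textit{Reserve blocks.}
By the common neighbor property of $X$, each edge of $\Lambda$ lies in at least $p^{Q-1}v^{\mu-2}/C$ reserve blocks. Give these blocks equal weights $w$ that sum to one. The reserve blocks through a given edge of $X$ then have total weight at most $Cp^{1-Q}$. Those through any two given edges have total weight at most $Cp^{1-Q}/v$.

If the process reaches $t_*$, go through the uncovered edges of $\Lambda$ in turn. For each, choose a reserve block through it that shares no edge with earlier choices, with probability proportional to $w$. Stop if the available blocks have total weight less than $1/2$. A block $B$ is thus chosen with conditional probability at most $2w(B)$, and only if its edge in $\Lambda$ was left uncovered. By (\ref{greedyspread}), each prescribed reserve block contributes a factor
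\[4\tau w(B)\leq Cp^2v^{2-\mu}\leq\omega^{-1}v^{2-\mu}.\]
This proves the probability bound in the lemma.

It remains to show that w.h.p.\ this stage does not stop. Fix an edge $\mathsf e$ of $\Lambda$. For a reserve block $B$, let $\gamma(B)$ be the total weight of the reserve blocks through $\mathsf e$ that share an edge of $X$ with $B$. The weight bounds give $\gamma(B)\leq p$ and $\sum_B4\tau w(B)\gamma(B)\leq p$.

Let $\gamma^*$ be the sum of $\gamma(B)$ over the chosen reserve blocks, and let $j$ be a constant. When we expand $(\gamma^*)^j$, each factor either repeats an earlier block or introduces a new one. Hence $\E(\gamma^*)^j\leq((j+1)p)^j$. For large $j$, Markov's inequality gives $\Pr(\gamma^*>1/2)\leq v^{-3}$. A union bound over $\mathsf e$ shows that w.h.p.\ all of $\Lambda$ is covered.
\qed

\end{document}
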